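# A SHARP BOUND ON THE APPARENT LEPTOKURTOSIS OF GAUSSIAN INTEREST RATES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daily LIBOR increments have been found leptokurtic by comparing a finite, possibly correlated record with a Gaussian curve. We determine how much leptokurtosis Gaussian correlations can imitate. For every centered stationary Gaussian sequence and every sample size, the expected sample kurtosis is at most 3, and each expected standardized sample moment of order $p\ge2$ is at most its normal value. These constants are optimal. Estimating the drift costs at most a factor $\sqrt{p+1}$. It follows that the sample kurtosis has exponential tails, and that the whole empirical tail lies under an explicit envelope with the Gaussian exponent, whatever the correlations. The proof rests on a determinant inequality for Toeplitz matrices.

## 1 Introduction

Many term-structure models, including that of Vasicek (1977) [1] and the deterministic-volatility models of Heath, Jarrow and Morton (1992) [2], make the changes of yields Gaussian. The empirical literature disagrees. Bouchaud et al. (1999) [3] and Di Matteo and Aste (2002) [4] found fat tails in Eurodollar rates, and Das (2002) [5] and Johannes (2004) [6] argued for jumps.

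For LIBOR, Di Matteo, Scalas and Airoldi (2001) [7] (see also [8]) plotted the tail of the daily increments against a Gaussian with the same mean and variance. They concluded that the increments are non-Gaussian and leptokurtic. No error probability accompanies this conclusion. Supplying one is delicate, because serial dependence distorts the usual normality tests (Gasser (1975), Moore (1982) [9,10]). A flat periodogram from the same short record does not establish independence.

Tests corrected for dependence were developed by Epps (1987), Lobato and Velasco (2004), Bai and Ng (2005), Nieto-Reyes et al. (2014) and Psaradakis and Vávra (2017) [11–15]. Their guarantees are asymptotic, for a fixed process with restrictions on its memory. The phase randomization of Theiler et al. (1992) [16] is exact when the process is stationary on a circle, which an observed window generally is not.

The closest result on the kurtosis itself is due to El Bouch, Michel and Comon (2022) [17]. For a centered Gaussian sequence with square-summable autocorrelations $\rho_h$, they obtain for the sample kurtosis $K$

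$$\mathbb E K=3-\frac6n-\frac{12}{n^2}\sum_{h=1}^{n-1}(n-h)\rho_h^2+o(1/n).$$

Because of the remainder, this gives no bound at a given $n$ that is uniform over the correlations.

Here we prove $\mathbb EK\le3$ with no remainder and no condition on the correlations, together with the corresponding sharp inequality for every moment. To our knowledge these inequalities are new. They turn the comparison made in [7] into a finite-sample test against all stationary Gaussian models at once.

Section 2 describes the data format and the statistics. Section 3 contains the results and their proofs, and Section 4 discusses their use and limits.

## 2 The data and the statistics

Let $r(T,t)$ be the rate of maturity $T$ on day $t$, and let $X_1,\dots,X_n$ be consecutive values of $\Delta r=r(T,t+1)-r(T,t)$. The record of [7] runs from January 1997 to mid-September 1999, so that $n<710$. We do not have that record, and we report no new measurements.

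Let $\mathcal G$ be the class of jointly Gaussian vectors $X$ with a common mean $\mu$ and a covariance $\Sigma_{ij}$ depending only on $|i-j|$. Nothing else is assumed. Long memory, seasonal lines, singular $\Sigma$ and dependence of $\Sigma$ on $n$ are all allowed.

The class contains the yield increments of Gaussian term-structure models in their stationary regime, with any number of factors. For these models one should use the continuously compounded yield $T^{-1}\log(1+Tr)$ in place of $r$.

We consider two centerings:

- **(A) known drift:** $V_i=X_i-\mu$. If the rate itself is stationary, then $\mu=0$.
- **(B) estimated drift:** $V_i=X_i-\bar X$, as in [7].

We exclude the trivial case $V\equiv0$, so $V\ne0$ almost surely. Define

$$Y_i=\frac{V_i}{\big(n^{-1}\sum_jV_j^2\big)^{1/2}},\qquad M_p=\frac1n\sum_{i=1}^n|Y_i|^p,\qquad \Psi_n(y)=\frac1n\#\{i:|Y_i|\ge y\}.$$

Thus $K=M_4$ is the sample kurtosis, and $\Psi_n$ is the two-sided form of the complementary cumulative distribution plotted in [7]. For a standard normal $Z$ we write $\gamma_p=\mathbb E|Z|^p$.

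## 3 Results

**Theorem 1.** *For every $n$ and every law in $\mathcal G$, the following hold.*

*(A) With known drift,*

$$\mathbb EM_p\le\gamma_p\quad(p\ge2),\qquad \mathbb EM_p\ge\gamma_p\quad(0<p\le2).$$

*In particular $\mathbb EK\le3$.*

*(B) With estimated drift, $\mathbb EM_p\le\sqrt{p+1}\,\gamma_p$ for $p\ge2$.*

We first express $\mathbb EM_p$ through a determinant, using the classical Laplace representation of moments of ratios (Cressie et al. (1981) [18]).

**Lemma 1.** *Let $V$ be a centered Gaussian vector with covariance $C\neq0$, and let $\nu=p/2>0$. For $s>0$ put*

$$L(s)=\log\det(I+sC),\qquad z_i(s)=n\,[sC(I+sC)^{-1}]_{ii}.$$

*Then*

$$\mathbb EM_p=\frac{\gamma_p}{2^\nu\Gamma(\nu)}\int_0^\infty\frac1n\sum_iz_i(s)^\nu\,e^{-L(s)/2}\,\frac{ds}s,\qquad sL'(s)=\frac1n\sum_iz_i(s).\tag{1}$$

*Proof.* With $Q=\sum_jV_j^2$, we have

$$Q^{-\nu}=\frac1{2^\nu\Gamma(\nu)}\int_0^\infty s^{\nu-1}e^{-sQ/2}\,ds .$$

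Diagonalizing $C$ shows that $\mathbb Ee^{-sQ/2}=e^{-L/2}$. It also shows that the law of $V$, reweighted by $e^{-sQ/2}$, is centered Gaussian with covariance $C(I+sC)^{-1}$. Hence

$$\mathbb E\big[|V_i|^pe^{-sQ/2}\big]=e^{-L/2}\,\gamma_p\,(z_i/ns)^\nu .$$

Since $|Y_i|^p=n^\nu|V_i|^pQ^{-\nu}$, Tonelli's theorem gives the first formula. In the second, both sides equal $\operatorname{tr}\,sC(I+sC)^{-1}$. ∎

The second formula is the Gaussian case of the information–estimation identity of Guo, Shamai and Verdú (2005) [19].

Stationarity enters only through the next lemma. The quantities $z_i/n$ are known as ridge leverage scores. Avron et al. (2019) [20] bounded their continuous-time analogues by a trace divided by the distance to the nearer end of the window. We borrow their idea of comparing translated windows. The first step of our proof is a discrete version of the filtering identity of Duncan (1970) [21]. The new step treats the two ends of the window together, which gives the constant 1 at every position.

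**Lemma 2.** *Let $A$ be a real symmetric positive semidefinite Toeplitz matrix of order $n$, and let $P=I-n^{-1}\mathbf 1\mathbf 1^\top$. For a positive semidefinite matrix $B$ put $z_i=n[B(I+B)^{-1}]_{ii}$ and $L=\log\det(I+B)$. Then, for every $i$:*

*(A) if $B=A$, then $z_i\le L$;*

*(B) if $B=PAP$, then $z_i-\log(e+z_i)\le L$.*

*Proof of (A).* Let $S\sim N(0,A)$ and $O=S+W$, where $W$ is independent standard white noise. We use two standard facts.

- A Gaussian signal with covariance $D$, observed in such noise, has posterior covariance $D(I+D)^{-1}$.
- The determinant of a covariance matrix is the determinant of one block times that of the conditional covariance of the rest.

Let $\tau(a,b)$ be the conditional variance of $S_j$ given $O_{j-a},\dots,O_{j+b}$. Since $A$ is symmetric Toeplitz, it does not depend on $j$, and $\tau(a,b)=\tau(b,a)$. It is nonincreasing in each argument, because further observations cannot increase a Gaussian conditional variance.

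Fix $i$ and put

$$a=\min(i-1,n-i),\qquad b=n-1-a,\qquad c=n-2a\ge1 .$$

Let $\tau=\tau(a,b)$, so that $z_i=n\tau$. Let $L_k=\log\det(I+A_k)$, where $A_k$ is the leading block of order $k$, and $L_0=0$. We split the window into a middle part of length $c$ and two ends of length $a$.

*The middle.* If $v=\operatorname{Var}(S_k\mid O_1,\dots,O_{k-1})$, then $L_k-L_{k-1}=\log(1+v)$ and $\tau(k-1,0)=v/(1+v)$. For $k\le c$ we have $k-1\le b$. Therefore

$$L_k-L_{k-1}=-\log\big(1-\tau(k-1,0)\big),\qquad \tau(k-1,0)\ge\tau\qquad(1\le k\le c).\tag{2}$$

In particular $L_c\ge c\tau$. This finishes the proof if $a=0$.

*The ends.* Let $a\ge1$, and condition on $O_{a+1},\dots,O_{n-a}$. The reflection $j\mapsto n+1-j$ preserves the law of $(S,O)$ and the conditioning set. Hence the joint conditional covariance of $(S_1,\dots,S_a)$ and $(S_n,\dots,S_{n-a+1})$ has the form

$$\begin{pmatrix}D&F\\F&D\end{pmatrix},\qquad F=F^\top .$$

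This matrix is orthogonally similar to $\operatorname{diag}(D+F,D-F)$, so $D\pm F\succeq0$. For $G,H\succeq0$,

$$\frac{\det(I+G+H)}{\det(I+G)}=\det\big(I+H^{1/2}(I+G)^{-1}H^{1/2}\big)\le\det(I+H).$$

Taking $G=D+F$ and $H=D-F$ gives

$$L_n-L_c=\log\det(I+D+F)+\log\det(I+D-F)\ge\log\det(I+2D).$$

Now put

$$\psi(x)=\log(1+2x)-\frac{2x}{1+x}.$$

This function vanishes at $0$ and increases on $[0,\infty)$, since $\psi'(x)=2x^2/[(1+2x)(1+x)^2]$. Consequently

$$\log\det(I+2D)\ge2\operatorname{tr}D(I+D)^{-1}+\psi(\lambda_{\max}(D)).$$

The matrix $D(I+D)^{-1}$ is the covariance of $(S_1,\dots,S_a)$ given $O_1,\dots,O_{n-a}$. Its $j$-th diagonal entry is $\tau(j-1,n-a-j)$. This is at least $\tau$, because $j-1\le a$ and $n-a-j\le b$. Thus

$$L_n-L_c\ge2a\tau+\psi(\lambda_{\max}(D)).\tag{3}$$

Adding $L_c\ge c\tau$ gives $L_n\ge n\tau$, which is (A).

*Proof of (B).* We apply (2) and (3) to the Toeplitz matrix $A+m\mathbf1\mathbf1^\top$ and let $m\to\infty$. The signal is now $S=S^0+\xi\mathbf1$, with independent $S^0\sim N(0,A)$ and $\xi\sim N(0,m)$.

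Let $P_k$ be the centering projection of order $k$. Put $B_k=P_kA_kP_k$ and $\ell_k=\log\det(I+B_k)$, so that $\ell_1=0$ and $\ell_n=L$. In an orthonormal basis containing $\mathbf1/\sqrt k$, the added term changes only one diagonal entry, by $mk$. Therefore

$$L_k=\ell_k+\log(mk)+o(1),\qquad (I+A_k+m\mathbf1\mathbf1^\top)^{-1}\to P_k-B_k(I+B_k)^{-1}.$$

The posterior covariance on a window of length $k$ thus tends to $k^{-1}\mathbf1\mathbf1^\top+B_k(I+B_k)^{-1}$.

From now on $\tau$ denotes the limiting value, so that

$$w:=n\tau=1+z_i\ge1,\qquad \tau\le1 .$$

For $2\le k\le c$, the limit $\tau_k$ of $\tau(k-1,0)$ is at least $\max(\tau,1/k)$. Equation (2) becomes

$$\ell_k-\ell_{k-1}=\log\frac{1-1/k}{1-\tau_k}\ge\tau_k-\frac1k\ge\Big(\tau-\frac1k\Big)_+ .$$

Summing over $k$, and using $\tau\le1$ on the interval $(0,1)$, we get

$$\ell_c\ge\int_0^c(\tau-1/x)_+\,dx.\tag{4}$$

For the ends, conditioning additionally on $S^0$ can only decrease $D$. It leaves the covariance $(c+1/m)^{-1}\mathbf1\mathbf1^\top$, so $\lambda_{\max}(D)\ge a/(c+1/m)$. Put $u=c/n\in(0,1]$ and $g(u)=2(1-u)/(1+u)$. Then

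$$\psi(a/c)=\log(1/u)-g(u),$$

and $\psi\ge0$ shows that $g(u)\le\log(1/u)$ on all of $(0,1]$. In the limit, (3) becomes

$$\ell_n-\ell_c\ge(1-u)w-g(u),\tag{5}$$

which is also true when $a=0$. There are two cases.

If $uw\ge1$, the integral in (4) equals $uw-1-\log(uw)$. Adding (5) and using $g(u)\le\log(1/u)$ gives $L\ge w-1-\log w$.

If $uw<1$, then $\ell_c\ge0$ and (5) give $L\ge w-[uw+g(u)]$. The bracket is convex in $u$ on $[0,1/w]$. Its values at the endpoints are $2$ and $1+g(1/w)\le1+\log w$.

In both cases

$$L\ge z_i-\max\{1,\log(1+z_i)\}\ge z_i-\log(e+z_i).\qquad∎$$

*Proof of Theorem 1.* In case (A) we have $C=\Sigma$, and Lemma 2 applied to $s\Sigma$ gives $z_i(s)\le L(s)$. For $\nu\ge1$ it follows that

$$\frac1n\sum_iz_i^\nu\le L^{\nu-1}\cdot\frac1n\sum_iz_i=L^{\nu-1}\,sL'(s).$$

The function $L$ increases from $0$ to $\infty$, so (1) yields

$$\mathbb EM_p\le\frac{\gamma_p}{2^\nu\Gamma(\nu)}\int_0^\infty L^{\nu-1}e^{-L/2}\,dL=\gamma_p .$$

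For $0<\nu\le1$ both inequalities are reversed.

In case (B) we have $C=P\Sigma P$. Since $M_2=1$, we may assume $q=\nu-1>0$. Let $h$ be the inverse of the increasing function $x\mapsto x-\log(e+x)$ on $[0,\infty)$. Lemma 2 gives $z_i\le h(L)$, and the same substitution yields

$$\mathbb EM_p\le\gamma_p\,\frac{\mathbb E\,h(\Lambda)^q}{2^q\Gamma(q+1)},$$

where $\Lambda$ is exponential with mean 2. Moreover

$$\mathbb P(h(\Lambda)>x)=\mathbb P\big(\Lambda>x-\log(e+x)\big)\le e^{-x/2}\sqrt{e+x}.$$

Jensen's inequality for the gamma law of shape $q$ and mean $2q$ now gives

$$\mathbb E\,h(\Lambda)^q\le\int_0^\infty qx^{q-1}e^{-x/2}\sqrt{e+x}\,dx\le2^q\Gamma(q+1)\sqrt{e+2q}.$$

Finally, $e+2q=p-2+e<p+1$. ∎

Because Theorem 1 holds for all $p$, it controls the distribution of $K$ as well as its mean.

**Corollary 1.** *For every $n$, every law in $\mathcal G$ and every integer $q\ge1$:*

*(A) With known drift, $\mathbb EK^q\le(2q+1)!!$, the $q$-th moment of a $\chi^2_3$ variable. For $k\ge3$,*

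$$\mathbb P(K\ge k)\le(k/3)^{3/2}e^{-(k-3)/2}.$$

*(B) With estimated drift, $\mathbb EK^q\le\sqrt{2q+3}\,(2q+1)!!$. For $k\ge4$,*

$$\mathbb P(K\ge k)\le2(k/4)^2e^{-(k-4)/2}.$$

*Proof.* The weights $Y_i^2/n$ sum to one, and $K$ is the weighted average of the $Y_i^2$. Jensen's inequality gives $K^q\le M_{2q+2}$, and Theorem 1 gives the moment bounds.

Since $(2j-1)(2j+1)\le(2j)^2$, we have for every integer $l\ge0$

$$\sqrt{2l+1}\,(2l-1)!!\le2^l\,l!.\tag{6}$$

Summing the exponential series for $0\le\theta<1/2$, we find that $\mathbb Ee^{\theta K}$ is at most $(1-2\theta)^{-3/2}$ in case (A), and at most $2(1-2\theta)^{-2}$ in case (B). Apply Markov's inequality with $1-2\theta=3/k$ and $1-2\theta=4/k$, respectively. ∎

The inequality $\mathbb P(K\ge k)\le\mathbb EK^q/k^q$ gives the following thresholds, with the exponent $q$ in parentheses. They are valid for all sample sizes and all correlations.

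| Level | 5% | 1% | 0.1% | $10^{-6}$ |
|---|---|---|---|---|
| Known drift | 12 (5) | 16 (7) | 21 (10) | 36 (17) |
| Estimated drift | 15 (6) | 19 (8) | 25 (11) | 40 (18) |

We next bound the curve plotted in [7], at all points simultaneously. Put

$$\varphi(y)=\int_0^1(1-\theta)e^{\theta y^2/2}\,d\theta=\frac{4\,(e^{y^2/2}-1-y^2/2)}{y^4},\qquad U=\frac1n\sum_i\varphi(Y_i).$$

**Corollary 2.** *For every $n$, every law in $\mathcal G$ and either centering, $\mathbb EU\le1$. Hence, for $0<\alpha<1$, with probability at least $1-\alpha$,*

$$\Psi_n(y)\le\frac{y^4}{4\alpha\,(e^{y^2/2}-1-y^2/2)}\qquad\text{for all }y>0.\tag{7}$$

*Proof.* By Theorem 1 and (6), $\mathbb EM_{2l}\le2^l\,l!$. Hence $n^{-1}\sum_i\mathbb Ee^{\theta Y_i^2/2}\le(1-\theta)^{-1}$ for $0\le\theta<1$. Integrating against $1-\theta$ gives $\mathbb EU\le1$.

Since $\varphi$ increases with $|y|$, we have $\varphi(y)\Psi_n(y)\le U$ for all $y>0$. Markov's inequality gives $\mathbb P(U\ge1/\alpha)\le\alpha$. ∎

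The last statement shows what can and cannot be improved, and that the test based on $U$ detects fat tails.

**Proposition 1.**

*(i) No constant in Theorem 1(A) can be improved, and the exponent $y^2/2$ in (7) cannot be replaced by $\beta y^2$ with $\beta>1/2$.*

*(ii) For either centering, the supremum of $\mathbb P(K\ge k)$ over $n$ and $\mathcal G$ lies between $e^{-1.23k}$ and $e^{-(1/2-o(1))k}$ for large $k$.*

*(iii) Stationarity cannot be replaced by equality of the marginals. There are Gaussian vectors with standard normal coordinates for which, with known drift, $\mathbb EK\to\infty$ as $n\to\infty$.*

*(iv) Let $(X_i)$ be stationary and ergodic, with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. If $\mathbb Ee^{\theta(X_1-\mu)^2/2\sigma^2}=\infty$ for some $\theta<1$, then $U\to\infty$ almost surely.*

*Proof.* (i) For Gaussian white noise, $M_p\to\gamma_p$ and $\Psi_n(y)\to\mathbb P(|Z|\ge y)$ almost surely. Use Fatou's lemma for $p\ge2$, and bounded convergence for $p<2$, where $M_p\le1$.

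(ii) The upper bound is Corollary 1. For the lower bound, take white noise with $n=2\lceil k\rceil$. The event $Y_1^2\ge n/\sqrt2$ implies $K\ge k$. In case (A), $Y_1^2/n$ has the law $\mathrm{Beta}(\frac12,\frac{n-1}2)$. In case (B), $Y_1^2/(n-1)$ has the law $\mathrm{Beta}(\frac12,\frac{n-2}2)$. In both cases the event has probability $(1-2^{-1/2})^{(1+o(1))k}$, and $-\log(1-2^{-1/2})<1.23$.

(iii) Take $X_1=Z$ and $X_2=\dots=X_n=Z'$, with $Z,Z'$ independent standard normals. On the event $|Z'|\le|Z|/\sqrt n$ we have $K\ge n/4$. This event has probability $\frac2\pi\arctan n^{-1/2}$, so $\mathbb EK$ grows at least like $\sqrt n$.

(iv) Put $\zeta_i=(X_i-\mu)/\sigma$. By the ergodic theorem the sample mean and variance converge, so $n^{-1}\sum_i|Y_i-\zeta_i|\to0$ almost surely. For each integer $N$ the function $\min(\varphi,N)$ is bounded and Lipschitz. Hence $\liminf U\ge\mathbb E\min(\varphi(\zeta_1),N)$. Let $N\to\infty$ and use $\varphi(y)\ge\frac12(1-\theta)^2e^{\theta y^2/2}$. ∎

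Part (iv) covers power-law tails with finite variance, as well as exponentially truncated Lévy laws.

## 4 Discussion

In the sense of Theorem 1(A), a stationary Gaussian record is never leptokurtic on average. Adding factors, memory or seasonality to a stationary Gaussian model therefore cannot account for systematically fat tails. Other ingredients are needed, such as changing volatility or the Lévy drivers of Eberlein and Raible (1999) [22].

For a record as long as that of [7], the criteria are easy to apply, since $\varphi(5.5)>16000$ and $\varphi(7)>7.2\times10^7$. A single daily move of 5.5 sample standard deviations rejects all of $\mathcal G$ at the 5% level. A move of 7 standard deviations rejects it at the level $10^{-5}$.

As $n$ grows, the size needed for one move to reject is $(1+o(1))\sqrt{2\log n}$. This is also the size of the largest standardized value of white noise, so allowing arbitrary correlations costs nothing at leading order.

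Overlapping increments over several days also belong to $\mathcal G$ when the daily ones do. The same thresholds thus apply at any fixed horizon. Values of $U$ for different maturities and currencies can be averaged without knowing their mutual dependence, as for any e-values (Vovk and Wang (2021) [23]).

The effect of rounding, examined by simulation in [7], can be bounded deterministically. Suppose each quoted rate is within $\delta/2$ of the true one. Each increment is then in error by at most $\delta$. The errors telescope, so their mean is at most $\delta/n$ in size. Let hats denote quantities computed from the quotes, let $\hat\sigma$ be the sample standard deviation of the quoted increments, and put $\eta=\delta(1+1/n)/\hat\sigma$. In case (B), the triangle and Minkowski inequalities give

$$|Y_i|\ge\frac{|\hat Y_i|-\eta}{1+\eta},\qquad K^{1/4}\ge\frac{\hat K^{1/4}-\eta}{1+\eta}.$$

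Using the positive parts of these lower bounds preserves every stated level.

The results have three limits.

1. We do not know whether the factor $\sqrt{p+1}$ in case (B) is necessary. It can be avoided by subtracting a trailing moving average instead of $\bar X$. The filtered sequence is centered, stationary and Gaussian whatever the drift, so case (A) applies to it.
2. The kurtosis thresholds are conservative, and the exact exponential rate between $1/2$ and $1.23$ remains open. An excess kurtosis of about 5, as reported in [3], does not reach them. For long records of that kind one should use $U$.
3. A rejection excludes stationary Gaussian increments. It does not distinguish jumps from time-varying volatility.
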